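# A short proof of the Hall–Lewkeeratiyutkul theorem on the Segal–Bargmann image of $C^\infty(K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Lewkeeratiyutkul characterized the Segal–Bargmann transforms of smooth functions on a compact connected Lie group by a pointwise growth condition. We prove their theorem in about a page, using only textbook representation theory. Necessity follows by completing a square in the Peter–Weyl series. Sufficiency follows from Cauchy's inequality for the $\lambda$-th Fourier coefficient, applied at the point $t(\lambda+\delta)$. The same two estimates describe the images of distributions and of Gevrey functions.

## 1. Introduction

Let $K$ be a compact connected Lie group with a bi-invariant metric. Let $\mathfrak k$ be its Lie algebra, $\Delta\le 0$ its Laplacian, and $K_{\mathbb C}$ its complexification. Fix $t>0$. Hall's Segal–Bargmann transform [H1] sends $f\in L^2(K)$ to the holomorphic extension $C_tf$ of $e^{t\Delta/2}f$ to $K_{\mathbb C}$.

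Fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$, and identify $\mathfrak t^*$ with $\mathfrak t$ by the inner product. Let $R^+\subset\mathfrak t$ be a set of positive real roots. Let $\Phi$ be the $\operatorname{Ad}K$-invariant function on $\mathfrak k$ with

$$
\Phi(H)=\prod_{\alpha\in R^+}\frac{\langle\alpha,H\rangle}{\sinh\langle\alpha,H\rangle}\qquad(H\in\mathfrak t).
$$

**Theorem** (Hall–Lewkeeratiyutkul [HL, Theorem 5]). *Let $F$ be holomorphic on $K_{\mathbb C}$. Then $F=C_tf$ for some $f\in C^\infty(K)$ if and only if there are constants $A_1,A_2,\dots$ such that*

$$
|F(xe^{iY})|^2\le A_n\,\Phi(Y)\,\frac{e^{|Y|^2/t}}{(1+|Y|^2)^{2n}}
\qquad(x\in K,\ Y\in\mathfrak k,\ n\ge1).\tag{1}
$$

This is the analogue of Bargmann's theorem on the Schwartz space of $\mathbb R^d$ [B].

### Previous proofs

I know of two proofs. Both first describe the images of Sobolev spaces as weighted $L^2$ spaces of holomorphic functions.

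The original proof [HL] starts from Hall's unitarity theorem [H1]. For necessity, it estimates the reproducing kernels of holomorphic Sobolev spaces. This requires the bounds of [H2] on the analytically continued heat kernel, sharpened for large times. For sufficiency, it writes $(c-\Delta)^n$ as a Toeplitz operator. This requires Gangolli's formula for the heat kernel of $K_{\mathbb C}/K$, integration by parts on $K_{\mathbb C}$ with control of boundary terms, and a density argument.

Thangavelu [T1] extended the theorem to compact symmetric spaces, and proved the version for distributions conjectured in [HL]. He uses Lassalle's Gutzmer formula and the duality between holomorphic Sobolev spaces of positive and negative order. He also uses estimates for the heat kernel of the noncompact dual, which in the group case come from Gangolli's formula. Sobolev spaces of fractional order are treated in [T2].

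### What is new

The contribution of this paper is a direct proof of the Theorem, for every compact connected $K$, every bi-invariant metric and every $t>0$. It uses no heat kernel formula or estimate, no unitarity theorem, no reproducing kernel and no Sobolev space. It never integrates over $K_{\mathbb C}$. All of its inputs are listed in §2.

Two observations make this possible.

* Since (1) is required for all $n$, fixed polynomial factors do not matter. Up to such factors, $\Phi(H)e^{|H|^2/t}$ equals $e^{|H-t\delta|^2/t}$ on the positive chamber, where $\delta$ is half the sum of the positive roots.
* The same shift by $t\delta$ appears when one completes the square in the Casimir eigenvalue. The Theorem then follows from two explicit inequalities, (6) and (8) below.

Estimating a Taylor coefficient on a well-chosen circle is the classical method for entire functions. Fourier–Laurent series on $K_{\mathbb C}$, and the relation between holomorphic extension and decay of coefficients, were studied by Lassalle [L]; see also [H1, §8] and [Sa]. The Cauchy inequality (7) belongs to that circle of ideas. I prove it in full and claim no novelty for it.

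The sharp estimates of [HL] for a fixed Sobolev order are separate statements. They are neither used nor reproved here.

## 2. Standard facts

Facts (a)–(c) and the Peter–Weyl theorem can be found in [K, Chapters IV–VII]. Haar measure on $K$ has mass one, and $\|\cdot\|$ denotes the operator norm. Put

$$
\mathfrak t^+=\{H\in\mathfrak t:\langle\alpha,H\rangle\ge0\text{ for all }\alpha\in R^+\},
\qquad
\delta=\tfrac12\sum_{\alpha\in R^+}\alpha\in\mathfrak t^+,
\qquad m=|R^+|.
$$

The irreducible unitary representations $\pi_\lambda$ of $K$, of dimension $d_\lambda$, are indexed by their highest weights $\lambda\in\Lambda$. The set $\Lambda$ is the intersection of $\mathfrak t^+$ with a lattice. Each $\pi_\lambda$ extends to a holomorphic representation of $K_{\mathbb C}$. A function $h$ on $\mathfrak t^+$ or on $\Lambda$ is *rapidly decreasing* if $(1+|H|)^Nh(H)$ is bounded for every $N$.

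**(a) Polar decomposition.** The map $(x,Y)\mapsto xe^{iY}$ is a diffeomorphism $K\times\mathfrak k\to K_{\mathbb C}$, and every element of $\mathfrak k$ is conjugate to an element of $-\mathfrak t^+$. So every element of $K_{\mathbb C}$ has the form $xe^{-iH}y$ with $x,y\in K$ and $H\in\mathfrak t^+$. A holomorphic function $F$ is determined by $F|_K$, because $z\mapsto F(xe^{zY})$ is entire.

**(b) Highest weights.** In an orthonormal basis of weight vectors, $\pi_\lambda(e^{-iH})$ is diagonal with entries $e^{\langle\mu,H\rangle}$. One of the weights $\mu$ is $\lambda$, and each $\lambda-\mu$ is a sum of positive roots. Hence

$$
\|\pi_\lambda(xe^{-iH}y)\|=e^{\langle\lambda,H\rangle}\qquad(x,y\in K,\ H\in\mathfrak t^+).\tag{2}
$$

**(c) Eigenvalues and dimensions.** On the matrix entries of $\pi_\lambda$, the operator $-\Delta$ acts by the scalar

$$
c_\lambda=|\lambda|^2+2\langle\lambda,\delta\rangle\ge|\lambda|^2 .
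$$

By Weyl's dimension formula, $d_\lambda=O((1+|\lambda|)^m)$.

**(d) Fourier series.** Every $f\in L^2(K)$ has the Peter–Weyl expansion

$$
f=\sum_{\lambda\in\Lambda} d_\lambda\operatorname{tr}\bigl(\hat f(\lambda)\pi_\lambda(\cdot)\bigr),
\qquad
\hat f(\lambda)=\int_Kf(x)\pi_\lambda(x)^{-1}\,dx .
$$

A family of matrices $(a_\lambda)$ is the Fourier transform of a smooth function if and only if $\|a_\lambda\|$ is rapidly decreasing [Su]. Indeed, for smooth $f$ we have $c_\lambda^n\|\hat f(\lambda)\|\le\sup|\Delta^nf|$. Conversely, a series with rapidly decreasing coefficients can be differentiated termwise any number of times, because $\|d\pi_\lambda(X)\|\le c_\lambda^{1/2}|X|$ for $X\in\mathfrak k$.

These facts give the usual series for the transform:

$$
C_tf(g)=\sum_{\lambda\in\Lambda} d_\lambda\,e^{-tc_\lambda/2}\operatorname{tr}\bigl(\hat f(\lambda)\pi_\lambda(g)\bigr)\qquad(g\in K_{\mathbb C}).\tag{3}
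$$

To see this, note that by (2) the $\lambda$-th term at $g=xe^{-iH}y$ has modulus at most

$$
d_\lambda^2\,\|\hat f(\lambda)\|\,e^{\langle\lambda,H\rangle-tc_\lambda/2}.\tag{4}
$$

By (c), the series converges uniformly for bounded $H$. Its sum is therefore holomorphic, and on $K$ it equals $e^{t\Delta/2}f$.

## 3. Proof of the Theorem

Let $F$ be holomorphic on $K_{\mathbb C}$. For $H\in\mathfrak t^+$ and $\lambda\in\Lambda$, put

$$
M(H)=\max_{x,y\in K}|F(xe^{-iH}y)|,\qquad
G(H)=M(H)\,e^{-|H-t\delta|^2/2t},\qquad
H_\lambda=t(\lambda+\delta).
$$

Then $H_\lambda\in\mathfrak t^+$ and $t|\lambda|\le|H_\lambda|\le t|\lambda|+t|\delta|$. Expanding $|H-H_\lambda|^2=|(H-t\delta)-t\lambda|^2$ gives

$$
\langle\lambda,H\rangle-\frac{tc_\lambda}2=\frac{|H-t\delta|^2}{2t}-\frac{|H-H_\lambda|^2}{2t}.\tag{5}
$$

We show that each of the two conditions in the Theorem is equivalent to the rapid decrease of $G$.

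### Step 1. Condition (1) holds if and only if $G$ is rapidly decreasing.

We have $xe^{-iH}y=xy\,e^{iY}$ with $Y=-\operatorname{Ad}_{y^{-1}}H$. Here $|Y|=|H|$, and $\Phi(Y)=\Phi(H)$ because $\Phi$ is even and invariant. By (a), condition (1) therefore says exactly that $M(H)^2\,\Phi(H)^{-1}e^{-|H|^2/t}$ is rapidly decreasing on $\mathfrak t^+$. This function equals

$$
e^{t|\delta|^2}\,\frac{G(H)^2}{P(H)},
\qquad\text{where}\qquad
P(H)=e^{2\langle\delta,H\rangle}\Phi(H)=\prod_{\alpha\in R^+}\frac{2\langle\alpha,H\rangle}{1-e^{-2\langle\alpha,H\rangle}} .
$$

For $u\ge0$ we have $1\le u/(1-e^{-u})\le1+u$, where the quotient is $1$ at $u=0$. Hence $1\le P(H)\le \mathrm{const}\cdot(1+|H|)^m$ on $\mathfrak t^+$, and the claim follows.

### Step 2. If $F=C_tf$ with $f$ smooth, then $G$ is rapidly decreasing.

Summing the bounds (4) and using (5), we get

$$
G(H)\le\sum_{\lambda\in\Lambda} d_\lambda^2\,\|\hat f(\lambda)\|\,e^{-|H-H_\lambda|^2/2t}.\tag{6}
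$$

Since $1+|H|\le(1+|H-H_\lambda|)(1+|H_\lambda|)$, it follows that for every $N\ge0$,

$$
(1+|H|)^NG(H)\le\Bigl(\sup_{u\ge0}\,(1+u)^Ne^{-u^2/2t}\Bigr)\sum_{\lambda\in\Lambda} d_\lambda^2\,(1+|H_\lambda|)^N\|\hat f(\lambda)\| .
$$

The right side does not depend on $H$, and it is finite by (c) and (d).

### Step 3. If $G$ is rapidly decreasing, then $F=C_tf$ with $f$ smooth.

Write $\hat F(\lambda)$ for the Fourier coefficients of $F|_K$. We first prove the Cauchy inequality

$$
\|\hat F(\lambda)\|\le d_\lambda^{1/2}\,e^{-\langle\lambda,H\rangle}M(H)\qquad(\lambda\in\Lambda,\ H\in\mathfrak t^+).\tag{7}
$$

For $g\in K$, invariance of Haar measure gives

$$
\pi_\lambda(g)\hat F(\lambda)=\int_KF(xg)\,\pi_\lambda(x)^{-1}\,dx .
$$

Both sides are holomorphic in $g$, so by (a) the identity holds for all $g\in K_{\mathbb C}$. In particular, $\|\pi_\lambda(e^{-iH}y)\hat F(\lambda)\|\le M(H)$ for all $y\in K$.

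Let $v$ be a unit highest weight vector, and let $w$ be any unit vector. By (b), $\pi_\lambda(e^{-iH})$ is self-adjoint and multiplies $v$ by $e^{\langle\lambda,H\rangle}$. Thus

$$
e^{\langle\lambda,H\rangle}\,\bigl|\bigl(\pi_\lambda(y)\hat F(\lambda)w,\,v\bigr)\bigr|
=\bigl|\bigl(\pi_\lambda(e^{-iH}y)\hat F(\lambda)w,\,v\bigr)\bigr|\le M(H).
$$

By Schur orthogonality, the left side, as a function of $y$, has $L^2(K)$ norm $e^{\langle\lambda,H\rangle}d_\lambda^{-1/2}|\hat F(\lambda)w|$. Taking the supremum over $w$ proves (7).

Now put $a_\lambda=e^{tc_\lambda/2}\hat F(\lambda)$, and take $H=H_\lambda$ in (7). By (5),

$$
\|a_\lambda\|\le d_\lambda^{1/2}\,G(H_\lambda).\tag{8}
$$

So $\|a_\lambda\|$ is rapidly decreasing, and by (d) there is $f\in C^\infty(K)$ with $\hat f(\lambda)=a_\lambda$. The functions $e^{t\Delta/2}f$ and $F|_K$ have the same Fourier coefficients, so they are equal. Hence $F=C_tf$.

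Steps 1–3 prove the Theorem. ∎

## 4. Distributions and Gevrey functions

This section is not needed for the Theorem. Inequalities (6) and (8) do not depend on smoothness, so they apply to other classes defined by the size of their Fourier coefficients. We use two known descriptions.

* The Fourier transforms of distributions on $K$ are exactly the families $(a_\lambda)$ with $\|a_\lambda\|$ polynomially bounded. This is the dual of (d). For a distribution $f$, the series (3) still converges by (4), and it defines $C_tf$, as in [FMN].
* Let $\sigma\ge1$. The Fourier transforms of functions in the Gevrey–Roumieu class of order $\sigma$ are exactly the families with $\|a_\lambda\|=O(e^{-\varepsilon|\lambda|^{1/\sigma}})$ for some $\varepsilon>0$ [DR]. For $\sigma=1$ this is the class of real analytic functions.

By (c), these descriptions are the same whether one uses the operator norm or the Hilbert–Schmidt norm.

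**Corollary.** *Let $F$ be holomorphic on $K_{\mathbb C}$.*

*(i) $F=C_tf$ for a distribution $f$ if and only if, for some $A$ and $n$,*

$$
|F(xe^{iY})|^2\le A\,\Phi(Y)\,e^{|Y|^2/t}(1+|Y|^2)^{2n}\qquad(x\in K,\ Y\in\mathfrak k).
$$

*(ii) $F=C_tf$ for a Gevrey–Roumieu function $f$ of order $\sigma\ge1$ if and only if, for some $A,b>0$,*

$$
|F(xe^{iY})|^2\le A\,\Phi(Y)\,e^{|Y|^2/t}\,e^{-b|Y|^{1/\sigma}}\qquad(x\in K,\ Y\in\mathfrak k).
$$

Part (i) is the conjecture of [HL, §5.3], first proved by Thangavelu [T1].

*Proof.* By the computation in Step 1, the bound in (i) says that $G$ is polynomially bounded. The bound in (ii) says that $G(H)=O(e^{-\beta|H|^{1/\sigma}})$ for some $\beta>0$.

Suppose $G$ satisfies one of these bounds. By (8), $\|a_\lambda\|$ satisfies a bound of the same kind. So $a_\lambda=\hat f(\lambda)$ for some $f$ in the stated class, and $F=C_tf$ as in Step 3.

Conversely, let $F=C_tf$ with $f$ in the stated class. Put $\omega(H)=(1+|H|)^{-N}$ in case (i), and $\omega(H)=e^{\beta|H|^{1/\sigma}}$ in case (ii). In each case there is a constant $B$ with $\omega(H)\le e^{B(1+|H-H'|)}\omega(H')$ for all $H,H'\in\mathfrak t$. Hence (6) gives

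$$
\omega(H)G(H)\le\Bigl(\sup_{u\ge0}e^{B(1+u)-u^2/2t}\Bigr)\sum_{\lambda\in\Lambda} d_\lambda^2\,\omega(H_\lambda)\,\|\hat f(\lambda)\| .
$$

The sum is finite if $N$ is large enough in case (i), and if $\beta>0$ is small enough in case (ii). ∎
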